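# A proof of the Fock space density theorems by finite Blaschke products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Seip and Seip–Wallstén that characterize sampling and interpolation in the Bargmann–Fock space. Necessity and sufficiency, with strict density inequalities, follow from one lemma about a finite Blaschke product and its Taylor polynomial. The argument is the same for every exponent $1\le p\le\infty$.

## 1. Introduction

Fix $\alpha>0$ and $1\le p\le\infty$. For an entire function $f$ put
$$\tilde f(z)=f(z)e^{-\alpha|z|^2/2},\qquad \|f\|=\|\tilde f\|_{L^p(\mathbb C)}.$$
The Fock space $F^p_\alpha$ consists of the entire functions with $\|f\|<\infty$.

Let $\Gamma\subset\mathbb C$ be discrete, that is, without finite accumulation points, and write $Sf=(\tilde f(\lambda))_{\lambda\in\Gamma}$. The set $\Gamma$ is

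- *sampling* if $C^{-1}\|f\|\le\|Sf\|_p\le C\|f\|$ for some $C$ and all $f\in F^p_\alpha$;
- *interpolating* if every $c\in\ell^p(\Gamma)$ equals $Sf$ for some $f\in F^p_\alpha$;
- *separated* (uniformly discrete) if the distances between its distinct points have a positive lower bound.

Fix a compact set $I$ of area $1$ whose boundary has area $0$. The uniform densities of a separated set are
$$D^-(\Gamma)=\liminf_{t\to\infty}\,\inf_{a\in\mathbb C}\frac{\#(\Gamma\cap(a+tI))}{t^2},\qquad D^+(\Gamma)=\limsup_{t\to\infty}\,\sup_{a\in\mathbb C}\frac{\#(\Gamma\cap(a+tI))}{t^2}.$$

**Theorem.** *Let $\Gamma$ be discrete and $1\le p\le\infty$.*

1. *$\Gamma$ is sampling for $F^p_\alpha$ if and only if it contains a separated subset $\Gamma_0$ with $D^-(\Gamma_0)>\alpha/\pi$ and, in case $p<\infty$, it is a finite union of separated sets.*
2. *$\Gamma$ is interpolating for $F^p_\alpha$ if and only if it is separated and $D^+(\Gamma)<\alpha/\pi$.*

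The cases $p=2$ and $p=\infty$ are Theorems 1.1–1.4 of Seip's announcement [S1].

### Previous proofs

Necessity is due to Seip [S2] and sufficiency to Seip and Wallstén [SW]. Lyubarskii [Ly] obtained the sampling theorem for lattices independently. A textbook account for general $p$ is in [Z, Chapter 4]. There are three established approaches.

- **The original proof.** Sufficiency rests on estimates for infinite products modelled on the Weierstrass $\sigma$-function. Necessity uses Beurling's weak limits of translates [B], the fact that no set is both sampling and interpolating, and a passage from $p=2$ to $p=\infty$.
- **Weighted $\bar\partial$ methods.** Berndtsson and Ortega-Cerdà [BO] gave the shortest earlier proof of sufficiency that I know. It uses singular weights and weighted $L^2$ estimates for $\bar\partial$. Ortega-Cerdà and Seip [OS] proved necessity for general weights, using weak limits and the results of [BO].
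- **Comparison of dimensions.** The methods of Landau [La] and Ramanathan–Steger [RS] give the non-strict necessary conditions. Strictness then comes from a separate theorem on stability under dilation. That theorem has been proved with pseudodifferential operators [AFK], and with weak limits and Wiener-type lemmas [GOR, GHOR].

### What is new

The theorem is known, and the contribution is the proof. It uses none of the machinery just listed. Beyond elementary integration, it needs only Cauchy's estimates, the maximum principle, Lagrange's interpolation polynomial, Schur's test, and one application of the open mapping theorem. No implication of the theorem is used to prove another. There are three simplifications.

1. Take the Blaschke product of the points in a disc of radius $R$, and keep the first $R^2$ terms of its Taylor series. This polynomial is small on the *whole* set, both inside and outside the disc (Lemma 1(b)). It gives sufficiency for interpolation and necessity for sampling. I have not found this construction in the literature on the problem.
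2. Sufficiency for sampling follows by taking $L^p$ norms in a single pointwise inequality, (7) below.
3. Both necessity arguments lose only $O(\log R)$, while moving the points by a fixed small distance $\delta$ gains about $\delta R$. This gives strictness without any lemma on adding or removing points.

Several ideas are borrowed. Lemma 1(a) is Jensen's inequality. Lemma 2 is standard and goes back to [B, S2]. The independence of $D^\pm$ from $I$ is due to Landau [La]. Combining a small radial displacement with Jensen's formula is an idea from [S3, OS]; see also [V]. Approximate Lagrange functions are a familiar substitute for exact ones; compare [JPR] and, recently, [K]. All three lemmas are proved in full below. Unlike [BO, OS, GHOR], we treat only the Gaussian weight.

## 2. Notation

By a dilation we may assume $\alpha=1$, and we write $F^p=F^p_1$. Constants $C$ may depend on $\Gamma$ and $p$, but never on a function $f$, a centre $a$, or a radius $R$. Constants $C_R$ may also depend on $R$. The closed disc with centre $a$ and radius $t$ is $D(a,t)$.

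The translations $T_af(z)=f(z+a)e^{-\bar az-|a|^2/2}$ satisfy
$$\widetilde{T_af}(z)=e^{-i\operatorname{Im}(\bar az)}\,\tilde f(z+a).\tag{1}$$
Thus $T_a$ is an isometry of $F^p$, with inverse $T_{-a}$.

For a discrete set $Z$ put
$$n_Z(t)=\#(Z\cap D(0,t)),\qquad J_Z(R)=\sum_{\zeta\in Z,\ |\zeta|<R}\log\frac R{|\zeta|}=\int_0^R\frac{n_Z(t)}t\,dt .$$
If $0\in Z$, then $J_Z(R)=+\infty$.

The translates $Z=\Gamma-a$ of a separated set satisfy $n_Z(t)\le C(1+t)^2$, uniformly in $a$. Summing over annuli of width $1$ shows that any $Z$ with this bound satisfies
$$\sum_{\zeta\in Z}e^{-|\zeta|}\le C,\qquad \sum_{\zeta\in Z}e^{-(|\zeta|-R)^2/2}\le CR^2\quad(R\ge1).\tag{2}$$
For example, the second sum is at most $n_Z(R)+\sum_{k\ge0}n_Z(R+k+1)e^{-k^2/2}$.

We use Schur's test in its simplest form: if the integrals or sums of $|k(x,y)|$ in each variable separately are at most $M$, then the operator with kernel $k$ has norm at most $M$ between the corresponding $L^p$ spaces.

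## 3. The main lemma

The lemma compares $J_Z(R)$ with $R^2/2$. If $J_Z(R)$ is much larger, a function that vanishes on $Z$ is small at $0$. If it is much smaller, some polynomial equals $1$ at $0$ and nearly vanishes on $Z$.

**Lemma 1.** *Let $Z$ be discrete and $R>0$.*

*(a) If an entire function $g$ vanishes at the points of $Z$ in $|z|<R$, then*
$$|g(0)|\le e^{R^2/2-J_Z(R)}\int_0^{2\pi}|\tilde g(Re^{i\theta})|\,\frac{d\theta}{2\pi}.$$

*(b) If $R^2$ is an integer and $0\notin Z$, there is a polynomial $P$ with $P(0)=1$ such that*
$$|\tilde P(\zeta)|\le 2R^2\,e^{J_Z(R)-R^2/2}\,e^{-(|\zeta|-R)^2/2}\qquad(\zeta\in Z),\tag{3}$$
$$|\tilde P(z)|\le C_R\,e^{J_Z(R)}\,e^{-|z|}\qquad(z\in\mathbb C),\tag{4}$$
*where $C_R$ depends only on $R$.*

*Proof.* The finite Blaschke product
$$B(z)=\prod_{\zeta\in Z,\ |\zeta|<R}\frac{R(z-\zeta)}{R^2-\bar\zeta z}=\sum_{k\ge0}b_kz^k$$
is holomorphic near $D(0,R)$. It has modulus $1$ on $|z|=R$, and $|B(0)|=e^{-J_Z(R)}$. Part (a) follows from the mean value property of $g/B$.

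For (b), let $N=R^2$ and $Q(z)=\sum_{k<N}b_kz^k$. Cauchy's estimate $|b_k|\le R^{-k}$ gives
$$|Q(z)|\le N\max(1,|z|/R)^N\qquad(z\in\mathbb C).$$
So $P=Q/B(0)$ satisfies $P(0)=1$ and (4).

The function $B-Q$ vanishes to order at least $N$ at $0$, and its modulus is at most $1+N\le2N$ on $|z|=R$. By the maximum principle,
$$|B(z)-Q(z)|\le 2N(|z|/R)^N\qquad(|z|\le R).$$
Since $B$ vanishes at the points of $Z$ in $|z|<R$, the last two displays show that
$$|Q(\zeta)|\le2N(|\zeta|/R)^N\qquad\text{for every }\zeta\in Z.$$
Finally, $x\le e^{x-1}$ and $N=R^2$ give, for $t\ge0$,
$$(t/R)^Ne^{-t^2/2}\le e^{Rt-R^2-t^2/2}=e^{-R^2/2}e^{-(t-R)^2/2}.$$
Taking $t=|\zeta|$ proves (3). ∎

## 4. Two standard facts

### Small perturbations

For entire $g$, Cauchy's estimates bound $\tilde g$ and its gradient on $D(0,1)$ by $C\|\tilde g\|_{L^p(D(0,2))}$. Apply this to $g=T_\lambda f$ and use (1). For any points with $|\lambda'-\lambda|\le1$, and with $\omega_\lambda=e^{-i\operatorname{Im}(\bar\lambda\lambda')}$, we obtain
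$$|\tilde f(\lambda)|\le C\|\tilde f\|_{L^p(D(\lambda,2))},\qquad |\omega_\lambda\tilde f(\lambda')-\tilde f(\lambda)|\le C|\lambda'-\lambda|\,\|\tilde f\|_{L^p(D(\lambda,2))}.\tag{5}$$
In particular $\sup|\tilde f|\le C\|f\|$, so $F^p$ is a Banach space.

For $0<\delta\le1$, a *$\delta$-perturbation* of $\Gamma$ is a map $\lambda\mapsto\lambda'$ from $\Gamma$ to $\mathbb C$ with $|\lambda'-\lambda|\le\delta$. Write $S'f=(\tilde f(\lambda'))_{\lambda\in\Gamma}$, and let $\omega$ denote multiplication by the unimodular sequence $(\omega_\lambda)$.

If $\Gamma$ is a finite union of separated sets, the discs $D(\lambda,2)$ have bounded overlap. Then (5) gives
$$\|Sf\|_p\le C\|f\|,\qquad\|\omega S'f-Sf\|_p\le C\delta\|f\|,\tag{6}$$
with $C$ independent of $\delta$ and of the perturbation. For $p=\infty$, (6) holds for every $\Gamma$.

**Lemma 2.** *(a) If $\Gamma$ is sampling, there are $\delta\in(0,1]$ and $K$ such that $\|f\|\le K\|S'f\|_p$ for all $f\in F^p$ and all $\delta$-perturbations. Moreover, $\Gamma$ contains a separated sampling set and, if $p<\infty$, is a finite union of separated sets.*

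*(b) If $\Gamma$ is interpolating, it is separated. Moreover, there are $\delta\in(0,1]$ and $K$ such that, for every $\delta$-perturbation and every $c\in\ell^p(\Gamma)$, the equation $S'f=c$ has a solution with $\|f\|\le K\|c\|_p$.*

*In both cases the same $\delta$ and $K$ work for all translates of $\Gamma$.*

*Proof.* (a) Let $p<\infty$. The function $f=T_{-a}1$ has $|\tilde f(z)|=e^{-|z-a|^2/2}$, so the upper sampling inequality bounds $\#(\Gamma\cap D(a,1))$ uniformly in $a$. Enumerate $\Gamma$ and colour each point differently from the earlier points within distance $1$. Finitely many colours suffice, so $\Gamma$ is a finite union of separated sets.

Thus (6) holds whether or not $p$ is finite. For small $\delta$, it combines with the lower sampling inequality to give $\|f\|\le K\|S'f\|_p$.

Now take a maximal subset $\Gamma_0\subset\Gamma$ with mutual distances at least $\delta$. Send each $\lambda\in\Gamma$ to a point $\lambda'\in\Gamma_0$ within distance $\delta$. If $p<\infty$, this map has bounded multiplicity. Hence in all cases $\|S'f\|_p\le C\|\tilde f|_{\Gamma_0}\|_p$, and $\Gamma_0$ is sampling.

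(b) The space $\{f\in F^p:Sf\in\ell^p\}$ is complete in the norm $\|f\|+\|Sf\|_p$, and $S$ maps it onto $\ell^p$. By the open mapping theorem, there is an $M$ such that $Sf=c$ always has a solution with $\|f\|\le M\|c\|_p$. Take for $c$ the unit vector at $\lambda$. Then (5) gives $1\le CM|\lambda'-\lambda|$ for every other point $\lambda'\in\Gamma\cap D(\lambda,1)$. So $\Gamma$ is separated.

By (6), if $\delta$ is small, the solution just chosen for a given $c$ satisfies $\|c-\omega S'f\|_p\le\frac12\|c\|_p$. Repeat with the error in place of $c$, and sum the resulting geometric series. This solves $\omega S'f=c$ with $\|f\|\le2M\|c\|_p$. Replacing $c$ by $\omega c$ solves $S'f=c$.

The assertion about translates follows from (1). ∎

### Averaging

**Lemma 3.** *Let $\Gamma$ be separated, let $\varphi:\mathbb C\to[0,\infty]$ be integrable with bounded support, and put $\Phi(a)=\sum_{\lambda\in\Gamma}\varphi(\lambda-a)$. Then*
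$$\inf\Phi\le D^-(\Gamma)\int\varphi,\qquad D^+(\Gamma)\int\varphi\le\sup\Phi .$$

*Proof.* Let $\varphi$ vanish outside $D(0,\rho)$, and let $E$ be a translate of $tI$. Put $E_-=\{a:D(a,\rho)\subset E\}$ and $E_+=E+D(0,\rho)$. Integrating term by term gives
$$\int_{E_-}\Phi\le\#(\Gamma\cap E)\int\varphi\le\int_{E_+}\Phi .$$
The set $E_+\setminus E_-$ lies within distance $\rho$ of $\partial E$. Since $\partial I$ is compact and has area zero, both $E_-$ and $E_+$ have area $t^2+o(t^2)$. Choose the translate with the fewest, respectively the most, points of $\Gamma$. Divide by $t^2$ and let $t\to\infty$. ∎

If $I'$ is another admissible shape, take $\varphi=1_{sI'}$ and let $s\to\infty$. This gives $D^-_{I'}\le D^-_I$ and $D^+_I\le D^+_{I'}$. By symmetry the densities do not depend on $I$. Using discs, we have
$$\pi D^-(\Gamma)=\liminf_{t\to\infty}\,\inf_a\frac{n_{\Gamma-a}(t)}{t^2},\qquad\pi D^+(\Gamma)=\limsup_{t\to\infty}\,\sup_a\frac{n_{\Gamma-a}(t)}{t^2}.$$

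## 5. Proof of the theorem

### Sampling: sufficiency

The upper sampling inequality is in (6). For the lower one we may pass to a subset, so assume that $\Gamma$ is separated and $\pi D^-(\Gamma)>\beta>1$.

There is a $t_0$ such that $n_{\Gamma-a}(t)\ge\beta t^2$ for all $t\ge t_0$ and all $a$. Hence $J_{\Gamma-a}(R)\ge\beta R^2/2-C$. Fix $R$ so large that
$$e^{R^2/2-J_{\Gamma-a}(R)}\le\tfrac12\qquad\text{for all }a.$$

Let $f\in F^p$ and $a\in\mathbb C$. Let $L$ be the Lagrange polynomial that agrees with $T_af$ at the points of $\Gamma-a$ in $|z|<R$. The number of these points is bounded above, and their mutual distances are bounded below, independently of $a$. Lagrange's formula and (1) therefore give
$$\max_{|z|\le R}|L(z)|\le C_R\,s(a),\qquad\text{where}\quad s(a)=\sum_{\lambda\in\Gamma,\ |\lambda-a|<R}|\tilde f(\lambda)|.$$
Lemma 1(a), applied to $g=T_af-L$ and $Z=\Gamma-a$, yields
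$$|\tilde f(a)|\le\frac12\int_0^{2\pi}|\tilde f(a+Re^{i\theta})|\,\frac{d\theta}{2\pi}+C_R\,s(a).\tag{7}$$

Take $L^p$ norms in $a$, using Minkowski's inequality for the integral and Schur's test for $s$. We get
$$\|f\|\le\tfrac12\|f\|+C_R\|Sf\|_p.$$
Since $\|f\|<\infty$, this is the lower sampling inequality. ∎

### Interpolation: sufficiency

Let $\Gamma$ be separated, with $\pi D^+(\Gamma)<\beta<1$. For $\mu\in\Gamma$ put $Z_\mu=(\Gamma-\mu)\setminus\{0\}$. Uniformly in $\mu$, the function $n_{Z_\mu}(t)$ vanishes for small $t$, is bounded on bounded intervals, and is at most $\beta t^2$ for large $t$. Hence
$$J_{Z_\mu}(R)\le\beta R^2/2+C.$$

Let $R^2$ be a positive integer, let $P_\mu$ be the polynomial of Lemma 1(b) for $Z_\mu$, and put $f_\mu=T_{-\mu}P_\mu$. By (1), (3) and (4), we have $\tilde f_\mu(\mu)=1$ and
$$|\tilde f_\mu(\lambda)|\le CR^2e^{-(1-\beta)R^2/2}\,e^{-(|\lambda-\mu|-R)^2/2}\qquad(\lambda\in\Gamma\setminus\{\mu\}),$$
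$$|\tilde f_\mu(z)|\le C_R\,e^{-|z-\mu|}\qquad(z\in\mathbb C).$$

By the second bound and (2), the series $Uc=\sum_\mu c_\mu f_\mu$ converges locally uniformly for $c\in\ell^p$. By Schur's test, $U$ maps $\ell^p$ boundedly into $F^p$.

The matrix of $SU$ is $(\tilde f_\mu(\lambda))_{\lambda,\mu}$, and its diagonal entries equal $1$. By the first bound and (2), the moduli of the off-diagonal entries in any row or column sum to at most
$$CR^4e^{-(1-\beta)R^2/2}.$$
Fix $R$ so large that this is at most $\frac12$. Then $\|SU-\mathrm{Id}\|\le\frac12$ on $\ell^p$, so $SU$ is invertible. The function $f=U(SU)^{-1}c$ solves $Sf=c$. ∎

### Sampling: necessity

By Lemma 2(a), it suffices to show that a separated sampling set $\Gamma$ has $\pi D^-(\Gamma)>1$. Take $\delta$ from that lemma. Let $R\ge2$ with $R^2$ an integer, and put $r=R-\delta$.

Fix $a\notin\Gamma$. Push the points $\lambda\in\Gamma-a$ outwards to
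$$\lambda'=\lambda+\frac{\delta\lambda}{\max(r,|\lambda|)}.$$
This is an injective $\delta$-perturbation; call its image $Z$. Points with $|\lambda|<r$ are multiplied by $R/r$, and the others land in $|z|\ge R$. Therefore
$$J_Z(R)=J_{\Gamma-a}(r).$$
Also $0\notin Z$ and $n_Z\le n_{\Gamma-a}$, so (2) holds for $Z$.

Let $P$ be the polynomial of Lemma 1(b) for $Z$. By (5), Lemma 2(a), (3) and (2),
$$1=P(0)\le C\|P\|\le C\sum_{\zeta\in Z}|\tilde P(\zeta)|\le CR^4\,e^{J_{\Gamma-a}(r)-R^2/2}.$$
Thus
$$J_{\Gamma-a}(r)\ge R^2/2-4\log R-C.$$
This also holds for $a\in\Gamma$, where the left side is infinite.

Apply Lemma 3 to $\varphi(z)=\log^+(r/|z|)$, for which $\Phi(a)=J_{\Gamma-a}(r)$ and $\int\varphi=\pi r^2/2$. We obtain
$$\pi D^-(\Gamma)\,(R-\delta)^2\ge R^2-8\log R-C.$$
For large $R$ the right side exceeds $(R-\delta)^2$. Hence $\pi D^-(\Gamma)>1$. ∎

### Interpolation: necessity

Let $\Gamma$ be interpolating. By Lemma 2(b) it is separated. Take $\delta$ from that lemma, let $R\ge1$, and put $r=R+\delta$.

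Fix $a\in\mathbb C$. Pull the points $\lambda\in\Gamma-a$ with $1\le|\lambda|<r$ inwards to $\lambda'=(R/r)\lambda$, and leave the others fixed. This is a $\delta$-perturbation. Let $Z$ be the set of new positions of the points that were moved. Then
$$J_Z(R)=\sum_{\lambda\in\Gamma}\varphi(\lambda-a),\qquad\text{where}\quad\varphi(z)=\begin{cases}\log(r/|z|),&1\le|z|<r,\\0,&\text{otherwise.}\end{cases}$$

Prescribe $c_\lambda=e^{-|\lambda'|^2/2}/\lambda'$ at the moved points and $c_\lambda=0$ at the others. Since $R/r\ge\frac12$, we have $|c_\lambda|\le2e^{-|\lambda|^2/8}$, so $\|c\|_p\le\|c\|_1\le C$ by (2). Lemma 2(b) and (5) give an entire function $f$ with
$$f(\zeta)=1/\zeta\quad(\zeta\in Z),\qquad\sup|\tilde f|\le C.$$

The function $g(z)=1-zf(z)$ vanishes on $Z$, equals $1$ at $0$, and satisfies $|\tilde g|\le CR$ on $|z|=R$. By Lemma 1(a),
$$J_Z(R)\le R^2/2+\log R+C.$$

This holds for every $a$, and $\int\varphi=\frac\pi2(r^2-2\log r-1)$. Lemma 3 gives
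$$\pi D^+(\Gamma)\,\bigl((R+\delta)^2-2\log(R+\delta)-1\bigr)\le R^2+2\log R+C.$$
For large $R$ the bracket on the left exceeds the right side, which is positive. Hence $\pi D^+(\Gamma)<1$. This completes the proof of the theorem. ∎
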